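\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\OS}{\mathcal{O}_S^\ast}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{\sffamily\bfseries A sharp height bound for unit equations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $S$-unit equation $x_1 + \cdots + x_n = 1$ over a global function field of genus $g$, and put $\chi = \deg S + 2g - 2$. For $\chi \geq 2$ we prove that the non-degenerate solutions lie in Frobenius families whose generators have height at most $(\chi + 1)^{n - 1} - 1$. This bound is attained for every $n$ and in every characteristic, and it can fail for $\chi = 1$. The case $n = 3$ improves a theorem of Koymans and Pagano and answers a question of theirs.
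\end{abstract}

\section{Introduction}
Let $K$ be a global function field of characteristic $p$ and genus $g$, with field of constants $\F_q$, where $q = p^a$. Fix a finite set $S$ of at least two places of $K$ and write $\OS$ for the group of $S$-units. Put
\[
\omega(S) := \sum_{\nu \in S} \deg(\nu), \qquad \chi := \omega(S) + 2g - 2.
\]
Tuples are multiplied coordinate by coordinate, and a tuple is called constant if its coordinates lie in $\F_q$. The height of $\bx = (x_1, \ldots, x_n)$ is $H_K(\bx) := H_K(1 : x_1 : \ldots : x_n)$, see Section \ref{sPre}; it bounds the height of each coordinate. For $n \geq 2$ we are interested in the equation
\begin{equation}
\label{eUnit}
x_1 + \cdots + x_n = 1 \text{ in } x_1, \ldots, x_n \in \OS.
\end{equation}
A solution is non-degenerate if no non-empty subsum of the left hand side vanishes.

For $n = 2$ the theorem of Stothers \cite{Stothers}, Mason \cite{Mason} and Silverman \cite{Silverman} says that $H_K(\bx) \leq \chi$ unless $\bx$ is a $p$-th power. For general $n$ and in characteristic $0$, Voloch \cite{Voloch} and Brownawell and Masser \cite{BM} obtained the bound $\binom{n}{2}\chi$; refinements are due to Zannier \cite{Zannier} and Granville \cite{Granville}. Wang \cite{Wang} and Hsia and Wang \cite{HW} proved analogues in characteristic $p$, assuming that the $x_i$ are linearly independent over a given field $K^{p^m}$.

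Without such an assumption the heights are unbounded, and Masser \cite{Masser} discovered that as many as $n - 1$ Frobenius maps may act independently on the solutions. Derksen and Masser \cite{DM} showed that the non-degenerate solutions are covered by finitely many of the resulting Frobenius families. For $n = 3$ these have the shape
\[
\mathcal{F}(\bu) := \{\bu^{p^e} : e \geq 0\} \quad \text{or} \quad \mathcal{F}_a(\bu, \bv) := \{(\bu \bv^{p^{af}})^{p^e} : e, f \geq 0\}.
\]
The question that remains is how large the generators of the families have to be. The bounds in \cite{DM} are effective, but they depend on a regulator and involve constants that grow faster than exponentially in the rank $|S| - 1$.

For $n = 3$ much better bounds were found by Koymans and Pagano \cite[Theorem 1]{KP}. With $\gamma$ the gonality of $K$, they bound the height of the coordinates of $\bu$ by
\[
(2\chi + 4\gamma)(18\chi + 32\gamma + 3) > 36\chi^2
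\]
for the families $\mathcal{F}(\bu)$. For the families $\mathcal{F}_a(\bu, \bv)$ their bounds are $2\chi + 4\gamma$ for $\bu$ and $\frac{q}{p}\chi$ for $\bv$. They ask whether the quadratic growth in $\omega(S)$ is sharp. For $n \geq 4$ we know of no earlier bound that is polynomial in $\chi$.

Our main theorem applies to every $n$, and its bound involves only $n$ and $\chi$.

\begin{theorem}
\label{tHeight}
Assume that $\chi \neq 1$ or $n \leq 3$. Let $\bx$ be a non-constant, non-degenerate solution to \eqref{eUnit}. Then there are non-constant $\bu_1, \ldots, \bu_h \in (\OS)^n$, integers $0 \leq e_1 < \cdots < e_h$ and positive integers $n_1, \ldots, n_h$ with $n_1 + \cdots + n_h \leq n - 1$ such that
\begin{itemize}
\item $\bx = \bu_1^{p^{e_1}} \cdots \bu_h^{p^{e_h}}$;
\item $\bu_1^{p^{f_1}} \cdots \bu_h^{p^{f_h}}$ solves \eqref{eUnit} for all integers $f_i \geq 0$ with $f_1 - e_1 \equiv \cdots \equiv f_h - e_h \bmod a$;
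\item for $i = 1, \ldots, h$ we have
\begin{equation}
\label{eBound}
H_K(\bu_i) \leq (\chi + 1)^{n_i} - 1.
\end{equation}
\end{itemize}
If $g \geq 1$, the right hand side of \eqref{eBound} may be replaced by $\chi(\chi + 1)^{n_i - 1}$.
\end{theorem}

So all generators have height at most $(\chi + 1)^{n - 1} - 1$, and in a family of the maximal dimension $h = n - 1$ they satisfy Mason's bound $\chi$. We have $\chi = 1$ only if $g = 0$ and $\omega(S) = 3$. In that case the proof gives the theorem for all $n$ with $2$ in place of $\chi$.

For three variables we obtain the following sharpening of \cite[Theorem 1]{KP}. Define
\begin{align*}
A := \{\bx \in (\OS)^3 : \ & x_1 + x_2 + x_3 = 1, \ H_K(\bx) \leq \chi(\chi + 2)\}, \\
B := \{(\bu, \bv) \in (\OS)^3 \times (\OS)^3 : \ & \bu, \bv \text{ non-constant}, \ H_K(\bu) \leq \chi, \ H_K(\bv) \leq \tfrac{q}{p}\chi, \\
& u_1v_1^{q^f} + u_2v_2^{q^f} + u_3v_3^{q^f} = 1 \text{ for all } f \geq 0\}.
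\end{align*}

\begin{theorem}
\label{tThree}
Let $n = 3$. A triple with no coordinate in $\F_q$ solves \eqref{eUnit} exactly when it belongs to
\[
\bigcup_{\bx \in A} \mathcal{F}(\bx) \ \cup \bigcup_{(\bu, \bv) \in B} \mathcal{F}_a(\bu, \bv).
\]
\end{theorem}

The bound $(\chi + 1)^{n - 1} - 1$ can not be lowered even by $1$.

\begin{theorem}
\label{tSharp}
Let $n \geq 2$, let $P \geq 3$ be a power of $p$ and let $K = \F_p(t)$. Let $S$ consist of the zeros and the pole of $t^P - t$, so that $\chi = P - 1$. Then \eqref{eUnit} has a non-degenerate solution $\bx \notin (K^p)^n$ with
\[
H_K(\bx) = H_K(x_n) = (\chi + 1)^{n - 1} - 1
\]
that lies in no Frobenius family of dimension at least two. More precisely, if $\bx = \bu\bv$ with $\bu, \bv \in (\OS)^n$, and $\bu\bv^{p^f}$ solves \eqref{eUnit} for infinitely many $f$, then $\bu$ or $\bv$ is constant.
\end{theorem}

For $n = 3$ this answers the question of Koymans and Pagano: the growth is indeed quadratic, and the optimal bound is $\chi(\chi + 2)$. Our last theorem shows that the exception in Theorem \ref{tHeight} is necessary.

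\begin{theorem}
\label{tException}
Let $K = \F_3(t)$ and $S = \{0, 1, \infty\}$, so that $\chi = 1$. Then the conclusion of Theorem \ref{tHeight} fails for every $n \geq 39$ that is divisible by $3$.
\end{theorem}

As in \cite{Masser, DM}, we differentiate the equation to trap $\bx$ in smaller and smaller linear spaces. We index these spaces by an order sequence in the sense of St\"ohr and Voloch \cite{SV}, and bound their heights by the Wronskian method of \cite{Voloch, BM, Wang}. The new ingredient is the gap principle of Section \ref{sGap}: if an order is too large compared with the earlier ones, then $\bx$ factors. Its starting point, also used in \cite{KP}, is that a non-constant function of small height is not a high power. Most of the work lies in finding a threshold precise enough to give \eqref{eBound} in genus $0$. The examples behind Theorems \ref{tSharp} and \ref{tException} are constructed in Section \ref{sExamples}.

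\section{Preliminaries}
\label{sPre}
This section collects what we need about heights, linear spaces and derivatives. Here and in Section \ref{sGap} the field of constants $k$ of $K$ is either $\F_q$ or its algebraic closure. Passing from the first to the second does not change the genus, the heights or the orders defined below. The letter $Q$ always denotes a power of $p$ with $Q > 1$.

\subsection{Heights of subspaces}
The height of a projective point is
\[
H_K(x_0 : \ldots : x_n) := -\sum_\nu \min_i \nu(x_i) \deg(\nu),
\]
where $\nu$ runs over the places of $K$. For $x \in K \setminus k$ we have $H_K(x) := H_K(1 : x) = [K : k(x)]$.

Let $I$ be a finite set. The height $H_K(V) \geq 0$ of a subspace $V \subseteq K^I$ is the height of its Pl\"ucker coordinates. Equivalently, $H_K(V) = -\deg \mathcal{V}$, where $\mathcal{V}$ is the subbundle with generic fibre $V$ of the trivial bundle on the smooth projective curve of $K$. For $J \subseteq I$ we view $K^J$ as a coordinate subspace of $K^I$. For $W \subseteq k^I$ we write $W_K$ for its span over $K$. We say that $V$ is defined over a subfield $F$ of $K$ if it has a basis in $F^I$.

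\begin{lemma}
\label{lMap}
If $\varphi : K^I \to K^{I'}$ is given by a matrix with entries in $k$, then
\[
H_K(V) \geq H_K(V \cap \ker \varphi) + H_K(\varphi(V)).
\]
In particular $H_K(V \cap K^J) \leq H_K(V)$ for all $J \subseteq I$.
\end{lemma}

\begin{proof}
The kernel of $\varphi$ on $\mathcal{V}$ is the bundle of $V \cap \ker \varphi$, and the image is a subsheaf of full rank in the bundle of $\varphi(V)$. Now take degrees.
\end{proof}

\subsection{Connected subspaces}
We call $V \subseteq K^I$ \emph{connected} if there is no partition of $I$ into non-empty sets $J, J'$ with $V = (V \cap K^J) \oplus (V \cap K^{J'})$. The following description is standard in the theory of matroid representations, as is the argument for Lemma \ref{lScale}; see for example \cite{PZ}.

Write $V$ as the row space of a reduced echelon matrix $(M_{ij})$, with rows indexed by the set $I_0 \subseteq I$ of pivot columns. Each entry is, up to sign, a quotient of two Pl\"ucker coordinates, so
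\begin{equation}
\label{eEntry}
H_K(M_{ij}) \leq H_K(V).
\end{equation}
The graph of $V$ has vertex set $I$, and joins $i \in I_0$ to $j \notin I_0$ when $M_{ij} \neq 0$. It is connected if $V$ is. For $\bu \in (K^\ast)^I$ the matrix of $\bu V$ is $(M_{ij}u_j/u_i)$.

If $\dim V = 2$, the non-zero columns of a basis matrix are points of $\mathbb{P}^1(K)$. By a \emph{cross ratio of $V$} we mean a cross ratio of four distinct ones. Cross ratios do not depend on the basis and are the same for $V$ and $\bu V$. Each is a product of two quotients of Pl\"ucker coordinates, and so has height at most $2H_K(V)$.

\begin{lemma}
\label{lScale}
Let $V \subseteq K^I$ be connected.
\begin{enumerate}
\item[(a)] If $\bu \in (K^\ast)^I$ and both $V$ and $\bu V$ are defined over $F$, then $u_j/u_i \in F$ for all $i, j$.
\item[(b)] If all two dimensional spaces of the form $V \cap K^J$ have only constant cross ratios, then $V = \bu W_K$ for some $\bu \in (K^\ast)^I$ and some subspace $W \subseteq k^I$.
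\end{enumerate}
\end{lemma}

\begin{proof}
In (a) both echelon matrices have entries in $F$. This gives the claim along the edges of the graph, and hence for all $i, j$.

For (b), attach to a cycle $i_1, j_1, \ldots, i_l, j_l$ of the graph, with $i_s \in I_0$ and $i_{l + 1} = i_1$, the product
\[
\pi := \prod_{s = 1}^l M_{i_sj_s}/M_{i_{s + 1}j_s}.
\]
It does not change when the coordinates are scaled. Choose $\bu$ such that the matrix of $\bu^{-1}V$ has entries $1$ on a spanning tree. Its other non-zero entries are then of the form $\pi^{\pm 1}$, so it is enough to show that every $\pi$ is constant.

Take a shortest cycle with $\pi \notin k$. It has no chord, since a chord would write $\pi$ as the product of the values of two shorter cycles. Let $V'$ be the subspace of $V$ on which the coordinates $j_2, \ldots, j_{l - 1}$ and the pivot coordinates outside the cycle vanish. Its elements are the combinations of the rows $i_1, \ldots, i_l$ with coefficients $\lambda_1, \ldots, \lambda_l$ satisfying
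\[
\lambda_s M_{i_sj_s} + \lambda_{s + 1}M_{i_{s + 1}j_s} = 0 \quad \text{for } 2 \leq s \leq l - 1.
\]
So $V'$ has dimension two, with parameters $\lambda_1, \lambda_2$. Put $\mu := M_{i_2j_1}/M_{i_1j_1}$. Up to non-zero factors, the coordinates $i_1, i_2, j_1, j_l$ on $V'$ are $\lambda_1$, $\lambda_2$, $\lambda_1 + \mu\lambda_2$ and $\lambda_1 \pm \pi\mu\lambda_2$. Hence $\pm\pi$ is a cross ratio of $V'$, a contradiction.
\end{proof}

The proof of the next lemma is modelled on the treatment of linearly dependent terms in \cite{BM}. We write $H_K(\bu_J)$ for the height of the projective point $(u_i)_{i \in J}$.

\begin{lemma}
\label{lPoint}
Let $\bu \in (K^\ast)^I$, let $b_i \in k^r$ for $i \in I$, and put $W := \{w \in k^I : \sum_i w_iu_ib_i = 0\}$. If $V := \bu W_K$ is connected, then $H_K(\bu_I) \leq H_K(V)$.
\end{lemma}

\begin{proof}
Choose a maximal non-empty $J \subseteq I$ with $H_K(\bu_J) \leq H_K(V \cap K^J)$; singletons satisfy this inequality. Suppose that $J \neq I$. As $V$ is connected, there is $w \in W$ with
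\[
\eta := \sum_{i \in J} w_iu_ib_i \neq 0.
\]
Choose such a $w$ for which the non-empty set $T := \{i \notin J : w_i \neq 0\}$ is minimal.

We claim that every $w' \in W \cap k^{J \cup T}$ is proportional to $w$ on $T$. After subtracting a multiple of $w$ we may assume that $w'$ vanishes somewhere on $T$. Then $\sum_{i \in J} w_i'u_ib_i = 0$ by minimality. If $w'$ were not zero on $T$, subtracting a multiple of $w'$ from $w$ would shrink $T$ without changing $\eta$. This proves the claim.

So the projection of $V \cap K^{J \cup T}$ to $K^T$ is the line through $(w_iu_i)_{i \in T}$, and Lemma \ref{lMap} gives
\[
H_K(V \cap K^{J \cup T}) \geq H_K(\bu_J) + H_K(\bu_T).
\]
A non-zero coordinate $\theta$ of $\eta$ is a $k$-linear combination of the $u_i$ with $i \in J$, and also of those with $i \in T$. Thus $\min_J \nu(u_i/\theta) \leq 0$ and $\min_T \nu(u_i/\theta) \leq 0$ at every place. It follows that $H_K(\bu_{J \cup T}) \leq H_K(\bu_J) + H_K(\bu_T)$, contrary to the maximality of $J$.
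\end{proof}

\subsection{Orders}
Let $D^{(e)}$, $e \geq 0$, be the Hasse derivatives with respect to a separating element $z$ of $K$. We use the following standard facts, see \cite{SV, GV}. One has
\[
D^{(e)}(xy) = \sum_{f = 0}^e D^{(f)}x \cdot D^{(e - f)}y, \qquad D^{(e - f)}D^{(f)} = \binom{e}{f}D^{(e)}.
\]
Replacing $z$ by $z'$ turns $D^{(e)}$ into $(dz/dz')^eD^{(e)}$ plus a $K$-linear combination of lower derivatives. The map $D^{(e)}$ vanishes on $K^Q$ if $Q \nmid e$, and $D^{(0)}, \ldots, D^{(Q - 1)}$ form a $K$-basis of the space of $K^Q$-linear maps $K \to K$.

For a family $\xi = (\xi_i)_{i \in I}$ of vectors in $K^r$ define
\[
R_e := \Big\{c \in K^I : \sum_i c_iD^{(f)}\xi_i = 0 \text{ for } 0 \leq f < e\Big\}.
\]
These spaces do not depend on $z$. We call $e$ an \emph{order} of $\xi$ if $R_e \neq R_{e + 1}$, and $\dim R_e/R_{e + 1}$ its multiplicity. For $r = 1$ these are the usual orders, all of multiplicity one. Parts (a) and (b) below are then well known \cite{GV, SV}.

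\begin{lemma}
\label{lOrders}
\begin{enumerate}
\item[(a)] $R_Q$ is spanned by the $K^Q$-linear relations between the $\xi_i$.
\item[(b)] If $e$ is an order and $p \nmid \binom{e}{f}$, then $f$ is an order. In particular, a positive order is a power of $p$ or a sum of two smaller orders.
\item[(c)] Let $\delta < Q$ be a power of $p$, possibly $1$. Suppose that the $K^Q$-span of the $\xi_i$ contains $d$ vectors $\psi_1^\delta y, \ldots, \psi_d^\delta y$, with $\psi_l \in K$ and $y \in K^r$, that are linearly independent over $K^Q$. Then $\xi$ has an order $e$ with $(d - 1)\delta \leq e < Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinate maps $K \to K^Q$ for a basis of $K$ over $K^Q$ also form a $K$-basis of the $K^Q$-linear maps $K \to K$. Using them instead of the $D^{(f)}$ in the definition of $R_Q$ gives (a).

An integer $f \geq 0$ is not an order precisely if there are matrices $N_{f'}$ over $K$ with
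\begin{equation}
\label{eODE}
D^{(f)}\xi_i = \sum_{f' < f} N_{f'}D^{(f')}\xi_i \quad \text{for all } i.
\end{equation}
If $p \nmid \binom{e}{f}$, applying $D^{(e - f)}$ gives such an identity for $e$. This is the first part of (b). For the second part let $f$ be the largest power of $p$ with $f \leq e$. Then $\binom{e}{f} = \binom{e}{e - f}$ is prime to $p$ by Lucas' theorem.

For $f < Q$ the identity \eqref{eODE} extends to the $K^Q$-span of the $\xi_i$. So every order below $Q$ of $(\psi_l^\delta y)_l$ is an order of $\xi$. By the product rule, $(\psi_l^\delta y)_l$ has the same spaces $R_e$ as the scalar family $(\psi_l^\delta)_l$. By (a) the latter has $d$ distinct orders below $Q$, and they are all divisible by $\delta$. This proves (c).
\end{proof}

\section{A gap principle for orders}
\label{sGap}
Our induction requires systems of equations with constant coefficients. From now on $I = \{0, \ldots, n\}$, and a \emph{point} is an element $\bx \in (\OS)^I$ with $x_0 = 1$. We identify it with $(x_1, \ldots, x_n)$. Let
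\[
W = \Big\{w \in k^I : \sum_i w_ib_i = 0\Big\}, \qquad b_i \in k^r,
\]
be any subspace of $k^I$. We call a point $\bx \in W_K$ non-degenerate if $\sum_{i \in J} x_ib_i \neq 0$ for all non-empty $J \subsetneq I$. Equation \eqref{eUnit} is the case $r = 1$, $b_0 = -1$, $b_1 = \cdots = b_n = 1$.

Fix a non-degenerate point $\bx \in W_K$. The orders and the spaces $R_e$ will be those of the family $\xi_i := x_ib_i$. Put $V_e := \bx R_e$. Then
\[
W_K = V_1 \supseteq V_2 \supseteq \cdots,
\]
and all these spaces contain $\bx$. They are therefore connected, since $\bx$ is non-degenerate.

\begin{lemma}
\label{lWronskian}
We have $H_K(V_e) \leq \chi\sigma$, where $\sigma$ is the sum of the orders smaller than $e$, counted with multiplicity.
\end{lemma}

\begin{proof}
Consider on $V_e$ the linear map
\[
X \mapsto \sum_i X_i \frac{D^{(e)}x_i}{x_i} b_i \, (dz)^e.
\]
Its kernel is $V_{e + 1}$. It does not depend on $z$, because the corresponding sums with lower derivatives vanish on $V_e$. If $z$ is a uniformizer at $\nu$, then $\nu(D^{(e)}x_i/x_i)$ is at least $-e$ for $\nu \in S$ and at least $0$ for $\nu \notin S$. Hence $\mathcal{V}_e/\mathcal{V}_{e + 1}$ embeds in a direct sum of copies of the line bundle $\Omega^1(S)^{\otimes e}$, which has degree $e\chi$. We conclude that
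\[
H_K(V_{e + 1}) - H_K(V_e) = \deg(\mathcal{V}_e/\mathcal{V}_{e + 1}) \leq e\chi \dim(V_e/V_{e + 1}).
\]
Since $V_0 = K^I$ has height $0$, the lemma follows.
\end{proof}

We will show that the cross ratios arising from $V_Q$ are constant once $Q$ is slightly larger than $H_K(V_Q)$. We begin with a description of the only configuration that can cause trouble.

\begin{lemma}
\label{lConfiguration}
Let $k$ be algebraically closed. Let $\Sigma \subseteq \mathbb{P}^1(K)$ be a finite set whose cross ratios have height at most $1$ and are not all constant. Then some element of $\mathrm{PGL}_2(K)$ maps $\Sigma$ to $\{t, \alpha_1, \ldots, \alpha_m\}$, where $m \geq 3$, $\alpha_1, \ldots, \alpha_m \in k$ and $K = k(t)$.
\end{lemma}

\begin{proof}
Move $\Sigma$ so that $\Sigma_0 := \Sigma \cap \mathbb{P}^1(k)$ is as large as possible and $\infty \notin \Sigma$. Then $|\Sigma_0| \geq 3$ and $\Sigma_0 \neq \Sigma$. Taking cross ratios with three points of $\Sigma_0$, we see that every element of $\Sigma \setminus \Sigma_0$ has height $1$, and so generates $K$ over $k$.

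Suppose that there are two such elements, $t$ and $\tau(t)$, with $1 \neq \tau \in \mathrm{PGL}_2(k)$. For distinct $\alpha, \beta \in \Sigma_0$ the cross ratio
\[
\frac{(t - \alpha)(\tau(t) - \beta)}{(t - \beta)(\tau(t) - \alpha)}
\]
has divisor $[\alpha] + [\tau^{-1}\beta] - [\beta] - [\tau^{-1}\alpha]$. Its height is at most $1$, so $\tau$ fixes $\alpha$ or $\beta$. Since $\tau$ has at most two fixed points, we get that $|\Sigma_0| = 3$ and that $\tau$ fixes two points $\alpha, \beta \in \Sigma_0$. For these the cross ratio above is constant. Then $\alpha, \beta, t, \tau(t)$ can be moved into $\mathbb{P}^1(k)$, contrary to the maximality of $\Sigma_0$.
\end{proof}

\begin{lemma}
\label{lCross}
Let $\varepsilon$ be the largest order below $Q$. Suppose that $V' = V_Q \cap K^J$ has dimension two, has a non-constant cross ratio and satisfies $H_K(V') < Q$. Then $g = 0$ and
\[
Q \leq H_K(V') + \varepsilon.
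\]
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed and that no coordinate in $J$ vanishes on $V'$. The space $R' := R_Q \cap K^J = \bx^{-1}V'$ has a basis with entries in $K^Q$. Its cross ratios are thus $Q$-th powers of height at most $2H_K(V') < 2Q$. So Lemma \ref{lConfiguration} applies to the $Q$-th roots of the columns of this basis, and in particular $K = k(t)$.

Put $\alpha_0 := t$. We obtain a partition of $J$ into non-empty sets $J_0, \ldots, J_m$, and a basis of $R'$ whose $i$-th column is $c_i(1, \alpha_l^Q)$ for $i \in J_l$, with $0 \neq c_i \in K^Q$. The vectors $y_l := \sum_{i \in J_l} c_i\xi_i$ satisfy
\begin{equation}
\label{eTwo}
\sum_{l = 0}^m y_l = 0, \qquad \sum_{l = 0}^m \alpha_l^Qy_l = 0.
\end{equation}
Every $K^Q$-linear relation between the $y_l$ gives an element of $R'$, and is therefore a combination of these two. A non-trivial combination has at most one zero coefficient. Hence any $m - 1 \geq 2$ of the $y_l$ are linearly independent over $K^Q$.

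Multiply the $y_l$ by a common element of $K^\ast$ to get vectors $Y_0, \ldots, Y_m$ such that the entries of $Y_1, \ldots, Y_m$ are polynomials without a common zero. Let $E$ be the largest degree of these entries. By \eqref{eTwo} the entries of $Y_0$ are polynomials of degree at most $E - Q$, and
\begin{equation}
\label{eElim}
\sum_{l = 1}^m (t - \alpha_l)^QY_l = 0.
\end{equation}
For $1 \leq l \leq m$ let $\gamma_l$ be the least order of vanishing at $\alpha_l$ of the $Y_{l'}$ with $l' \neq 0, l$. Then
\begin{equation}
\label{eDiv}
(t - \alpha_l)^{\gamma_l} \text{ divides } Y_0 + Y_l \text{ and all } Y_{l'} \text{ with } l' \neq 0, l.
\end{equation}

The map $X \mapsto (\sum_{i \in J_l} X_ib_i)_{1 \leq l \leq m}$ sends $V'$ onto the plane spanned by $(Y_l)_l$ and $(\alpha_l^QY_l)_l$. Up to constants, the non-zero Pl\"ucker coordinates of this plane are the products of a non-zero entry of $Y_l$ and a non-zero entry of $Y_{l'}$, for $1 \leq l < l' \leq m$. By \eqref{eElim} at least two of $Y_1, \ldots, Y_m$ have degree $E$, so the largest degree of such a product is $2E$. Also by \eqref{eElim}, if $Y_l$ is the only one of $Y_1, \ldots, Y_m$ that does not vanish at some $\alpha \in k$, then $\alpha = \alpha_l$. So the greatest common divisor of the products is $\prod_l (t - \alpha_l)^{\gamma_l}$. Lemma \ref{lMap} now yields
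\begin{equation}
\label{eLower}
H_K(V') \geq 2E - \sum_{l = 1}^m \gamma_l.
\end{equation}
It remains to bound $\sum_l \gamma_l$.

\vspace{\baselineskip}

\noindent \textbf{Case I: some $Y_l$ is not a $K$-multiple of $Y_0$.}
Take a non-zero $2 \times 2$ minor of the matrix with columns $Y_0, Y_l$. It has degree at most $2E - Q$, and by \eqref{eDiv} it vanishes to order at least $\gamma_{l'}$ at $\alpha_{l'}$ for all $1 \leq l' \leq m$. So \eqref{eLower} gives $H_K(V') \geq Q$, which we excluded.

\vspace{\baselineskip}

\noindent \textbf{Case II: all $Y_l$ are $K$-multiples of $Y_0$.}
Write $Y_l = F_lY$, where $F_l \in k[t]$ and the entries of $Y \in k[t]^r$ have no common zero. Let $\delta \geq 1$ be the largest power of $p$ such that all $F_l/F_0$ lie in $K^\delta$. Since $Y_0$ and $Y_1$ are independent over $K^Q$, we have $\delta < Q$. The $F_l$ have no common zero, so $F_l = \psi_l^\delta$ with $\psi_l \in k[t]$. Applying Lemma \ref{lOrders}(c) to $m - 1$ of the $y_l$ we find
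\begin{equation}
\label{eEps}
(m - 2)\delta \leq \varepsilon.
\end{equation}

Put $d := \max_{l \geq 1} \deg \psi_l \leq E/\delta$. The second relation in \eqref{eTwo} gives $\deg \psi_0 \leq d - Q/\delta$. Choose $l$ with $\psi_l/\psi_0 \notin K^p$, so that
\[
\Delta := \psi_0\psi_l' - \psi_0'\psi_l \neq 0.
\]
The coefficient of $t^{2d - Q/\delta - 1}$ in $\Delta$ is a multiple of $d - (d - Q/\delta) = Q/\delta$, and hence zero in $k$. So $\deg \Delta \leq 2d - Q/\delta - 2$. Moreover $\Delta$ does not change when $\psi_l$ is replaced by $\psi_0 + \psi_l$. Thus \eqref{eDiv} shows that $\Delta$ vanishes to order at least $\gamma_{l'}/\delta - 1$ at $\alpha_{l'}$ for all $1 \leq l' \leq m$. Counting zeros we get
\[
\sum_{l' = 1}^m \gamma_{l'} - m\delta \leq 2E - Q - 2\delta.
\]
Together with \eqref{eLower} and \eqref{eEps} this gives $Q \leq H_K(V') + (m - 2)\delta \leq H_K(V') + \varepsilon$.
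\end{proof}

\begin{lemma}[Gap principle]
\label{lGap}
Let $\sigma$ be the sum of the orders below $Q$, counted with multiplicity, and let $\varepsilon$ be the largest of them. Suppose that $Q > \chi\sigma + \varepsilon$ if $g = 0$, and that $Q > \chi\sigma$ if $g \geq 1$. Then there are points $\bu, \bv$ and a subspace $W' \subseteq k^I$ such that
\[
\bx = \bu\bv^Q, \qquad V_Q = \bu W'_K, \qquad H_K(\bu) \leq \chi\sigma.
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lMap} and \ref{lWronskian} all spaces $V_Q \cap K^J$ have height at most $\chi\sigma < Q$. By Lemma \ref{lCross} those of dimension two have only constant cross ratios. So Lemma \ref{lScale}(b) gives $V_Q = \bu W'_K$ with $\bu \in (K^\ast)^I$, and we may take $u_0 = 1$. Both $W'_K$ and $R_Q = \bu\bx^{-1}W'_K$ are defined over $K^Q$. Hence $\bx = \bu\bv^Q$ for some $\bv \in (K^\ast)^I$ by Lemma \ref{lScale}(a).

Let $\nu \notin S$, and let $i, j$ be adjacent in the graph of $V_Q$. Then $\nu(u_j/u_i)$ is divisible by $Q$, while $H_K(u_j/u_i) \leq H_K(V_Q) < Q$ by \eqref{eEntry}. So $\nu(u_j/u_i) = 0$. As the graph is connected, the coordinates of $\bu$ are $S$-units, and then so are those of $\bv$.

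Finally we check that $W' = \{w \in k^I : \sum_i w_iu_ib_i = 0\}$. One inclusion follows from $\bu W' \subseteq W_K$. Conversely, if $w$ lies in the right hand side, then $w\bv^{-Q}$ is a $K^Q$-linear relation between the $\xi_i$, so $\bu w \in V_Q$. Therefore Lemma \ref{lPoint} applies and gives $H_K(\bu) \leq H_K(V_Q) \leq \chi\sigma$.
\end{proof}

\section{Proof of Theorems \ref{tHeight} and \ref{tThree}}
\label{sProof}
We first bound a sequence of orders to which the gap principle never applies. The inequalities alone would not suffice for \eqref{eBound}. We also use that a power of $p$ divides all larger ones.

\begin{lemma}
\label{lSequence}
Let $\chi \geq 2$ and $1 = \varepsilon_1 \leq \cdots \leq \varepsilon_s$ be integers, and put $\sigma_j := \varepsilon_1 + \cdots + \varepsilon_j$. Suppose that for every $j < s$ either $\varepsilon_{j + 1} \leq 2\varepsilon_j$, or $\varepsilon_{j + 1}$ is a power of $p$ with $\varepsilon_{j + 1} \leq \chi\sigma_j + \varepsilon_j$. Then $\varepsilon_j \leq (\chi + 1)^{j - 1}$ for all $j$, and hence
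\begin{equation}
\label{eSigma}
\chi\sigma_s \leq (\chi + 1)^s - 1.
\end{equation}
\end{lemma}

\begin{proof}
Put $P := \chi + 1$ and $\sigma_0 := 0$. Call $i$ steep if $\varepsilon_i > \chi\sigma_{i - 1}$. Then $1$ is steep, and since $\chi \geq 2$, the number $\varepsilon_i$ is a power of $p$ whenever $i$ is steep. Fix a steep $i$. We claim that
\begin{equation}
\label{eBlock}
\varepsilon_i + \cdots + \varepsilon_j \leq P^{j - i}\varepsilon_i
\end{equation}
as long as none of $i + 1, \ldots, j$ is steep. This is clear for $j = i$. If it holds for some $j < s$, then
\begin{equation}
\label{eStrict}
\chi\sigma_j < (\chi P^{j - i} + 1)\varepsilon_i.
\end{equation}
Suppose that $j + 1$ is not steep. Then either $\varepsilon_{j + 1} \leq 2\varepsilon_j$, or $\varepsilon_{j + 1}$ is a multiple of $\varepsilon_i$ not exceeding $\chi\sigma_j$. In both cases $\varepsilon_{j + 1} \leq \chi P^{j - i}\varepsilon_i$, which proves \eqref{eBlock} for $j + 1$.

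If instead $j + 1$ is steep, then \eqref{eBlock} and \eqref{eStrict} give
\[
\varepsilon_{j + 1} \leq \chi\sigma_j + \varepsilon_j < (P^{j + 1 - i} + 1)\varepsilon_i.
\]
As $\varepsilon_i$ divides $\varepsilon_{j + 1}$, we get $\varepsilon_{j + 1} \leq P^{j + 1 - i}\varepsilon_i$. So $\varepsilon_j \leq P^{j - i}\varepsilon_i$ holds from $j = i$ up to and including the next steep index, and the lemma follows by induction over the steep indices.
\end{proof}

We return to $k = \F_q$ and prove Theorem \ref{tHeight} for systems.

\begin{theorem}
\label{tSystem}
Let $W \subseteq \F_q^I$ be a subspace, and assume that $\chi \neq 1$ or $\dim W \leq 3$. Every non-constant, non-degenerate point $\bx \in W_K$ can be written as $\bu_1^{p^{e_1}} \cdots \bu_h^{p^{e_h}}$, with non-constant points $\bu_i$ and $0 \leq e_1 < \cdots < e_h$, in such a way that
\begin{itemize}
\item $\bu_1^{p^{f_1}} \cdots \bu_h^{p^{f_h}} \in W_K$ whenever $f_i \geq 0$ and $f_i \equiv e_i \bmod a$ for all $i$;
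\item the height bounds of Theorem \ref{tHeight} hold for positive integers $n_i$ with $\sum_i n_i \leq \dim W - 1$.
\end{itemize}
\end{theorem}

\begin{proof}
A vector lies in $W_K$ if and only if its $q$-th power does. It follows that if the theorem holds for $\bx$ and $W$, then it holds for $\bx^p$ and $\{w^p : w \in W\}$, with every $e_i$ increased by $1$. So we may assume that $\bx$ is not a $p$-th power. We use induction on $\dim W$, the case $\dim W \leq 1$ being empty.

If $1$ were not an order, then $R_p = R_1 = \bx^{-1}W_K$ by Lemma \ref{lOrders}(b), and $\bx$ would be a $p$-th power by Lemmas \ref{lOrders}(a) and \ref{lScale}(a). So the positive orders, listed with multiplicity, are $1 = \varepsilon_1 \leq \varepsilon_2 \leq \cdots$. Put $\sigma_j := \varepsilon_1 + \cdots + \varepsilon_j$ and
\[
T_j := \chi\sigma_j + \varepsilon_j \text{ if } g = 0, \qquad T_j := \chi\sigma_j \text{ if } g \geq 1.
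\]
Note that $g \geq 1$ implies $\chi \geq 2$, so $T_j \geq \varepsilon_j$ in both cases. Let $s$ be the first index for which $\varepsilon_{s + 1}$ is a power of $p$ exceeding $T_s$, and put $Q := \varepsilon_{s + 1}$. If there is no such index, let $s$ be the length of the list and let $Q$ be any power of $p$ exceeding $T_s$. Either way, the positive orders below $Q$ are $\varepsilon_1, \ldots, \varepsilon_s$.

By Lemma \ref{lOrders}(b) these orders satisfy the alternative in Lemma \ref{lSequence}, so \eqref{eSigma} holds if $\chi \geq 2$. For $\chi = 0$ it is trivial. For $\chi = 1$ we have $s \leq \dim W - 1 \leq 2$, and $\varepsilon_2 \leq 2$ if $s = 2$, so it holds again. If $g \geq 1$, then $\varepsilon_{j + 1} \leq \chi\sigma_j$ for all $j < s$, which gives the better bound $\chi\sigma_s \leq \chi(\chi + 1)^{s - 1}$.

Now Lemma \ref{lGap} yields
\[
\bx = \bu\bv^Q, \qquad \bu W'_K = V_Q \subseteq W_K, \qquad H_K(\bu) \leq \chi\sigma_s, \qquad \dim W' = \dim W - s \geq 1.
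\]
Here $\bu$ is non-constant, because $\bx$ is not a $p$-th power. If $\bv$ is constant, we take $h = 1$, $\bu_1 = \bx$, $e_1 = 0$ and $n_1 = s$.

Suppose that $\bv$ is not constant. The point $\bv^Q \in W'_K$ is non-degenerate: if its projection to some $K^J$ lies in $W'_K$, then that of $\bx$ lies in $W_K$. Apply the induction hypothesis to $\bv$ and $\{w^{1/Q} : w \in W'\}$, and raise to the power $Q$. We obtain a decomposition
\[
\bv^Q = \bu_2^{p^{e_2}} \cdots \bu_h^{p^{e_h}}
\]
with the required properties for $W'$, and with $e_2 \geq 1$. Put $\bu_1 := \bu$, $e_1 := 0$ and $n_1 := s$. Then $\sum_i n_i \leq s + \dim W' - 1 = \dim W - 1$. Finally, for $w \in W'$ and $f \geq 0$ we have $\bu^{q^f}w = (\bu w)^{q^f} \in W_K$. So $\bu^{q^f}W'_K \subseteq W_K$, which gives the first property.
\end{proof}

For $\chi = 1$ and arbitrary $W$ we can still use Lemma \ref{lSequence} with $2$ in place of $\chi$. This justifies the remark after Theorem \ref{tHeight}.

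\begin{proof}[Proof of Theorem \ref{tHeight}]
Apply Theorem \ref{tSystem} to the hyperplane $w_1 + \cdots + w_n = w_0$, which has dimension $n$. A common shift of the exponents $f_i$ is allowed, since a tuple solves \eqref{eUnit} if and only if its $p$-th power does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tThree}]
All the listed families consist of solutions. Conversely, a solution $\bx$ with no coordinate equal to $1$ is non-degenerate, so Theorem \ref{tHeight} applies. If $h = 1$, then $\bu_1 \in A$ and $\bx \in \mathcal{F}(\bu_1)$. If $h = 2$, then $n_1 = n_2 = 1$. Write $e_2 - e_1 = af + c$ with $0 \leq c < a$. Then $(\bu_1, \bu_2^{p^c}) \in B$ and $\bx \in \mathcal{F}_a(\bu_1, \bu_2^{p^c})$.
\end{proof}

\section{Solutions of large height}
\label{sExamples}
We now prove Theorems \ref{tSharp} and \ref{tException}. Throughout this section $K = \F_p(t)$, and for a solution $\bx$ to \eqref{eUnit} the spaces $R_Q$ are those of $(-1, x_1, \ldots, x_n)$.

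\begin{definition}
A non-constant solution $\bx$ is rigid if, for every $Q$ and every factorization $\bx = \bu\bv^Q$ into points with $H_K(\bu) < Q$, the point $\bv$ is constant.
\end{definition}

Taking $\bu = (1, \ldots, 1)$ shows that a rigid solution is not a $p$-th power.

\begin{lemma}
\label{lProduct}
Let $\bx = \bu_1^{p^{e_1}} \cdots \bu_h^{p^{e_h}}$ be rigid, where $0 \leq e_1 \leq \cdots \leq e_h$ and the $\bu_i$ are points with $H_K(\bu_i) \leq P^{n_i} - 1$ for integers $P \geq 2$ and $n_i \geq 1$. Then
\[
H_K(\bx) \leq (P^{n_1} - 1)P^{n_2 + \cdots + n_h}.
\]
\end{lemma}

\begin{proof}
Put $C_i := (P^{n_1} - 1)P^{n_2 + \cdots + n_i}$. Since $e_1 = 0$, the first factor has height at most $C_1$. Suppose that the product of the first $i < h$ factors has height at most $C_i$. If $p^{e_{i + 1}} > C_i$, then by rigidity the product of the remaining factors is constant, and we are done. Otherwise the product of the first $i + 1$ factors has height at most $C_i + C_i(P^{n_{i + 1}} - 1) = C_{i + 1}$, and we continue.
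\end{proof}

Let $\bu$ be a point, and let $W(\bu) \subseteq \F_p^I$ be the space of $\F_p$-linear relations between $-1, u_1, \ldots, u_n$. If $H_K(\bu) < Q$, then after clearing denominators these elements are polynomials of degree less than $Q$. As $1, t, \ldots, t^{Q - 1}$ is a basis of $K$ over $K^Q$, their $K^Q$-linear relations are spanned by $W(\bu)$. So for a solution $\bu\bv^Q$ with $H_K(\bu) < Q$ we have
\begin{equation}
\label{eSmall}
R_Q = \bv^{-Q}W(\bu)_K \quad \text{and} \quad \bv^Q \in W(\bu)_K.
\end{equation}

\begin{lemma}
\label{lRigid}
A non-constant solution is rigid if for each $Q$ one of the following holds:
\begin{enumerate}
\item[(i)] $\dim R_Q = 1$;
\item[(ii)] some $R_Q \cap K^J$ has dimension two and a non-constant cross ratio;
\item[(iii)] some $R_Q \cap K^J$ is spanned by one vector, and the quotient of two of its non-zero coordinates is not an $S$-unit.
\end{enumerate}
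If (i) holds for some $Q$, then the solution is non-degenerate.
\end{lemma}

\begin{proof}
If $\bx = \bu\bv^Q$ with $H_K(\bu) < Q$, then \eqref{eSmall} rules out (ii) and (iii). In case (i) it shows that $\bv$ is constant. A vanishing subsum would give an element of $R_Q$ independent of $(1, \ldots, 1)$.
\end{proof}

\subsection{Proof of Theorem \ref{tSharp}}
Put $t_i := t^{P^i}$ and $T := t_{n - 1}$. Since $t_i - t_{i + 1} = (t - t^P)^{P^i}$, every term of the identity
\[
(t_0 - t_1) + (t_1 - t_2) + \cdots + (t_{n - 2} - t_{n - 1}) + T(1 - t) = t(1 - T)
\]
is an $S$-unit. Dividing by the right hand side gives a solution $\bx$ to \eqref{eUnit}. The terms have largest degree $P^{n - 1} + 1$ and greatest common divisor $t(1 - t)$, and $x_n = (t/(1 - t))^{P^{n - 1} - 1}$. So
\[
H_K(\bx) = H_K(x_n) = P^{n - 1} - 1.
\]

We check the conditions of Lemma \ref{lRigid}. Let $j \geq 0$ be such that $P^j < Q \leq P^{j + 1}$. Then $1, t_0, \ldots, t_j$ are linearly independent over $K^Q$, and $t_i \in K^Q$ for $i > j$. If $j \leq n - 3$, take $J = \{0, 1, \ldots, j + 2, n\}$. Up to non-zero factors in $K^Q$, the corresponding terms are
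\[
t, \quad t_0 - t_1, \ \ldots, \ t_j - t_{j + 1}, \quad 1, \quad 1 - t.
\]
Their $K^Q$-linear relations are $(\mu - \lambda, \lambda, \ldots, \lambda, \lambda t_{j + 1} - \mu, \mu)$ with $\lambda, \mu \in K^Q$. So $t_{j + 1}$ is a cross ratio, and (ii) holds. If $j = n - 2$, the $K^Q$-span of the $n + 1$ terms contains the $n$ independent elements $1, t_0, \ldots, t_{n - 2}$. So (i) holds for these $Q$, and hence for all larger ones. Thus $\bx$ is rigid and non-degenerate.

Now suppose that $\bx = \bu\bv$ with non-constant points $\bu, \bv$, and that $\bu\bv^Q$ is a solution for some $Q > H_K(\bu)$. Put $W' := W(\bu)$ and
\[
W'' := \{w \in \F_p^I : w_1w_1' + \cdots + w_nw_n' = w_0w_0' \text{ for all } w' \in W'\}.
\]
Then $\dim W' + \dim W'' = n + 1$. We have $\bu \in W''_K$ by definition, and $\bv \in W'_K$ by \eqref{eSmall}. Both points are non-degenerate, since $\bx$ is. Apply Theorem \ref{tSystem} to each, multiply the two decompositions and sort the factors by exponent. This writes $\bx$ as in Lemma \ref{lProduct}, with $h \geq 2$ and $\sum_i n_i \leq n - 1$. Hence $H_K(\bx) \leq P^{n - 1} - P$, a contradiction. \qed

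\subsection{Proof of Theorem \ref{tException}}
Write $n = 3m + 3$ with $m \geq 12$. In characteristic $3$ we have the identity
\[
1 + s^9 = -s^7(1 - s)(1 + s) + s(1 - s)^6 - s^4 + (1 - s).
\]
Put $s_j := t^{9^j}$, $G_0 := 1$ and $G_{j + 1} := -s_j^7(1 - s_j)G_j$. Let $L_0$ be the list $1, t$, and let $L_{j + 1}$ be $L_j$ followed by the three $S$-units
\begin{equation}
\label{eNew}
\frac{s_j(1 - s_j)^6}{G_{j + 1}}, \qquad \frac{-s_j^4}{G_{j + 1}}, \qquad \frac{1 - s_j}{G_{j + 1}}.
\end{equation}
By the identity and induction, the members of $L_j$ have sum $(1 + s_j)/G_j$. So the list $L$ consisting of $L_m$, $-1/G_m$ and $-s_m/G_m$ has sum zero. It has $n + 1$ members and starts with $1$. The negatives of the other members form a solution $\bx$ to \eqref{eUnit} with
\[
H_K(\bx) \geq H_K(s_m) = 9^m > 2^{3m + 2} = 2^{n - 1},
\]
where we used $(9/8)^{12} > 4$. By Lemma \ref{lProduct} with $P = 2$, it suffices to show that $\bx$ is rigid and non-degenerate.

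We claim that for $0 \leq j \leq m$ and $Q \geq \max(3, 9^j)$, every $K^Q$-linear relation between the members of $L$ has one and the same coefficient $\lambda$ on all of $L_j$. It is enough to treat $Q = \max(3, 9^j)$. For $j = 0$ multiply $L$ by $G_1$. The first two members become $t^8 - t^7$ and $t^9 - t^8$, and all others lie in $K^3 + K^3t$. The claim follows by looking at the component in $K^3t^2$.

Assume the claim for some $j < m$ and put $s := s_j$. After multiplication by $G_{j + 1}$, the members of $L$ beyond $L_{j + 1}$ lie in $\F_3(s^9)$. A relation over $K^Q$ with $Q \geq \max(3, 9^j)$ then reads
\begin{equation}
\label{eRelation}
\lambda(s^9 - s^7) + c_1(s + s^4 + s^7) - c_2s^4 + c_3(1 - s) + \rho = 0,
\end{equation}
where $c_1, c_2, c_3$ are the coefficients of \eqref{eNew} and $\rho$ is the contribution of the later members. For $Q = 9^{j + 1}$ we have $\rho \in K^Q = \F_3(s^9)$. Comparing the coefficients of $s^7$, $s^4$ and $s$ gives $\lambda = c_1 = c_2 = c_3$, which proves the claim for $j + 1$. We can now verify the conditions of Lemma \ref{lRigid}.

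\vspace{\baselineskip}

\noindent \textbf{Case I: $Q = 3 \cdot 9^j$ with $0 \leq j < m$.}
Let $J$ correspond to $L_j$, the last two members of \eqref{eNew} and $-1/G_m$. Here $K^Q = \F_3(s^3)$, and \eqref{eRelation} with $c_1 = 0$ is equivalent to
\[
-c_2s^3 = c_3 + s^6\lambda, \qquad -\rho = c_3 + s^9\lambda.
\]
So $R_Q \cap K^J$ has dimension two and has $s^3$ as a cross ratio. This is (ii).

\vspace{\baselineskip}

\noindent \textbf{Case II: $Q = 9^j$ with $1 \leq j \leq m$.}
Let $J$ correspond to $L_j$ and $-1/G_m$. Up to scaling there is exactly one relation. It has coefficient $1$ on $L_j$ and $(1 + s_j)G_m/G_j$ on $-1/G_m$. The latter vanishes at $t = -1$, so (iii) holds.

\vspace{\baselineskip}

\noindent \textbf{Case III: $Q > 9^m$.}
A relation reads $\lambda(1 + s_m) = c + c's_m$. Since $s_m \notin K^Q$, we get $c = c' = \lambda$, so (i) holds. \qed

\vspace{\baselineskip}

The examples of Theorem \ref{tSharp} have $g = 0$ and $\chi + 1$ a power of $p$. We have not determined the optimal bound for every individual value of $(g, p, \chi)$. In particular, it would be interesting to know whether $9^{n/3}$ is the true order of growth for $\chi = 1$ and $p = 3$.

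\end{document}
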